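\documentclass{elsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}
\def\PP{{\mathbb P}} \def\ZZ{{\mathbb Z}} \def\FF{{\mathbb F}}

\begin{document}
\begin{frontmatter}

\title{Multihomogeneous B\'ezout formulae by means of sorting and
evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dickenstein and Emiris characterized the unmixed multihomogeneous systems
whose Weyman complex can be made of pure B\'ezout type. They matched these
complexes with the permutations of the groups of variables, and showed
that the corresponding Bezoutian matrices have the resultant as their
determinant. We give a short, self-contained proof of this theorem.
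The classification comes from sorting one list of rational numbers.
The determinant comes from evaluating the Bezoutian at the roots of one
product of linear forms per equation, which also shows that the identity
holds over the integers, up to sign. The same sorted list describes all
determinantal degree vectors and all Sylvester-type formulae.
We close with two examples, in which the determinantal vectors are
counted by hand.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{Sintro}

A resultant is easiest to use when it is a single determinant. For two
binary forms of equal degree there are two classical choices: Sylvester's
matrix, which lists the coefficients of the forms, and B\'ezout's smaller
matrix, which lists those of their Bezoutian. We are concerned with the
analogues for $n+1$ forms of one multidegree $d=(d_1,\dots,d_r)$ on
$\PP^{l_1}\times\dots\times\PP^{l_r}$, where $n=l_1+\dots+l_r$.

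Weyman and Zelevinsky \cite{WeZe} attach to each {\em degree vector}
$m\in\ZZ^r$ a complex whose determinant is the resultant. The main theorem
of Dickenstein and Emiris \cite[Thms.~6.2, 6.7, 6.13, Cor.~6.8]{DiEm}
settles the B\'ezout case, and it has two parts. The first says that a
complex of {\em pure B\'ezout type} exists exactly when $l_k=1$ or $d_k=1$
for every $k$. There is then one such complex for each permutation $\pi$
of the $r$ groups of variables, and each consists of a single square
matrix. The condition is the one found by Sturmfels and Zelevinsky
\cite{StZe} for a square Sylvester-type formula. The second part says
that, under this condition, the coefficient matrix of the Bezoutian
defined by $\pi$ is square and has the resultant as its determinant.

We prove the two parts as Theorems~\ref{Tclass} and~\ref{Tdet}.
For the first, we sort the $n$ numbers $(m_k+j)/d_k$, $1\le j\le l_k$, into
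a list $t_1\le\dots\le t_n$. The shape required of one term of the complex
says that $t_q\ge q$, and that of the other says that $t_q\le q$. So $r$
arithmetic progressions must tile $\{1,\dots,n\}$, and the classification
can be read off. This replaces the two inductions of \cite{DiEm}, which
carry vanishing and non-vanishing statements indexed by subsets of the
groups. For the second part, \cite{DiEm} appeals to the general theorem
that the resultant divides every nonzero minor of maximal size of a
Bezoutian matrix \cite{CaMo}, \cite{EmMo}. Both divisibility and
nonsingularity are drawn from that theorem. We obtain both from one
expansion of a determinant along a row. The whole proof quotes only the
cohomology of line bundles on projective space, the K\"unneth formula,
and the existence and degree of the resultant.

Several other works are close to ours. Chtcherba and Kapur \cite{ChKa}
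had proved the Bezoutian formula exact for these systems, by studying
direct sums of supports. Emiris and Mantzaflaris \cite{EmMa} extended
\cite{DiEm} to scaled supports and simplified its bounds on degree
vectors. Like \cite{WeZe} and \cite{DiEm}, they work with sets $P_k$,
which consist of the integers in our list. Keeping the non-integers as
well makes the index of a cohomology group a position in the list.
This is the pattern of the supernatural bundles of \cite{EiSc09}.

In the language of Eisenbud and Schreyer \cite{EiSc03}, pure B\'ezout
type means that ${\mathcal O}(m)$ is an Ulrich sheaf for the embedding by
${\mathcal O}(d)$. They derive B\'ezout expressions from such sheaves
through resolutions over an exterior algebra. Seen in this way, the
equalities $t_q=q$ are a case of the criterion for homogeneous Ulrich
bundles that Fonarev \cite{Fon}, Fang \cite{Fang} and Nakayama \cite{Nak}
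obtain from the Borel--Weil--Bott theorem. Our Lemma~\ref{Lsort} is a
one-sided version with a direct proof.

It is classical that a Bezoutian becomes diagonal on simple roots.
For $l_1=\dots=l_r=1$, its Vandermonde kernel vectors and its relation to
the Jacobian are used by Noferini and Townsend \cite{NoTo}. Agostini,
Kummer and Park \cite[Thm.~A, Sec.~2.2]{AKP} recently based a general
criterion for determinantal representations of Chow forms on the same two
evaluation tests that we use. Their criterion, in characteristic zero,
examines the general fibres of all systems without base points and of
systems with one base point. It reaches the Chow form through the theory
of admissible representations. Here a single system is enough. It is a
start system of the kind used in homotopy continuation \cite{MoSo}, and
it exists in every characteristic, which fixes the constant factor.
Thus both underlying principles have precedents, and our contribution is
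the short proof built from them.

Section~\ref{Sprelim} sets up the sorted list. Sections~\ref{Sdet}
and~\ref{Ssyl} use it to recover the principal results of \cite{DiEm} on
determinantal vectors and on Sylvester-type formulae.
Section~\ref{Sbez} proves the two parts of the main theorem, using only
Section~\ref{Sprelim}. Examples follow in Section~\ref{Sex}.

\section{Preliminary observations}\label{Sprelim}

Fix positive integers $l_k,d_k$ for $k\in[r]:=\{1,\dots,r\}$. Let
$X=\PP^{l_1}\times\dots\times\PP^{l_r}$, of dimension $n$, over an
algebraically closed field of characteristic zero. The {\em resultant}
$R$ of forms $f_0,\dots,f_n$ of multidegree $d$ is the irreducible
polynomial in their coefficients that vanishes exactly when they share a
root in $X$. We normalize it, up to sign, to have coprime integer
coefficients. By \cite[Prop.~13.2.1]{GKZ}, it is homogeneous in the
coefficients of each $f_j$ of degree
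$$
N:=\binom{n}{l_1,\dots,l_r}\,d_1^{l_1}\cdots d_r^{l_r}.
$$
The {\em defects} are the integers
\begin{equation}\label{Edefect}
\delta_k:=l_k-\lceil l_k/d_k\rceil=\lceil (l_k-1)(1-1/d_k)\rceil .
\end{equation}
Thus $\delta_k=0$ iff $l_k=1$ or $d_k=1$.

Write $H^q(a)$ for $H^q(X,{\mathcal O}(a))$. The {\em Weyman complex} of
$m\in\ZZ^r$ has the terms
\begin{equation}\label{Eterms}
K_\nu(m)=\bigoplus_{q=0}^n
 H^q\bigl(m-(q+\nu)d\bigr)^{\binom{n+1}{q+\nu}},
\end{equation}
where the binomial coefficient is zero unless $0\le q+\nu\le n+1$.
So every $q$ occurs in $K_0$ and $K_1$. Only indices $q>0$ occur for
$\nu\le-1$, and all of them occur for $\nu=-1$. Only indices $q<n$ occur
for $\nu\ge2$, and all of them occur for $\nu=2$.
The differentials are polynomial in the coefficients of the $f_j$, and the
complex is exact iff $R\ne0$ \cite{WeZe}; our proofs use only its terms.
The vector $m$ is {\em determinantal} if $K_\nu(m)=0$ for all $\nu\ne0,1$.

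\begin{Definition}
The {\em thresholds} of the $k$-th group are the $l_k$ rational numbers
$$
\frac{m_k+1}{d_k},\ \frac{m_k+2}{d_k},\ \dots,\ \frac{m_k+l_k}{d_k}.
$$
Let $t_1\le\dots\le t_n$ be the thresholds of all the groups, listed with
multiplicity, and put $t_0=-\infty$, $t_{n+1}=+\infty$.
\end{Definition}

The next lemma recasts \cite[Prop.~2.4]{WeZe}.

\begin{lemma}\label{Lindex}
For $p\in\ZZ$ and $0\le q\le n$, we have $H^q(m-pd)\ne0$ iff
$t_q<p<t_{q+1}$.
\end{lemma}

\begin{proof}
On $\PP^l$, the sheaf ${\mathcal O}(a)$ has no cohomology if $-l\le a\le-1$.
Otherwise it has exactly one nonzero group, which is $H^0$ if $a\ge0$ and
$H^l$ if $a<-l$ \cite[Thm.~III.5.1]{Hart}. Take $l=l_k$ and $a=m_k-pd_k$.
The three cases say, respectively, that $p$ is a threshold of the $k$-th
group, that it lies below all of them, and that it lies above all of them.
By the K\"unneth formula, ${\mathcal O}(m-pd)$ has no cohomology if $p$ is a
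threshold. Otherwise it has exactly one nonzero group, whose index is the
number of thresholds below $p$.
\end{proof}

\begin{lemma}\label{Lsort}
Let $\nu\in\ZZ$.\\
{\rm(a)} $H^q(m-(q+\nu)d)=0$ for all $q>0$ iff $t_q\ge q+\nu$ for all
$q\in[n]$.\\
{\rm(b)} $H^q(m-(q+\nu)d)=0$ for all $q<n$ iff $t_q\le q+\nu-1$ for all
$q\in[n]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lindex}, the group of index $q$ is nonzero iff
$t_q<q+\nu<t_{q+1}$. The inequalities in (a) exclude this for $q>0$, and
those in (b) exclude it for $q<n$. If an inequality in (a) fails, take the
largest $q$ for which it does. Then $t_q<q+\nu<t_{q+1}$, so the group of
index $q$ is nonzero. If one in (b) fails, take the smallest such $q$.
Then $t_{q-1}<q-1+\nu<t_q$, so the group of index $q-1$ is nonzero.
\end{proof}

\begin{Definition}
For a permutation $\pi$ of $[r]$, define $m^\pi\in\ZZ_{\ge0}^r$ by
$$
m^\pi_k:=d_ks^\pi_k-l_k,\qquad\mbox{where}\quad
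s^\pi_k:=\sum_{\pi(j)\ge\pi(k)}l_j .
$$
The {\em reverse} of $\pi$ is the permutation $\pi'(k):=r+1-\pi(k)$.
\end{Definition}

The $s^\pi_k$ are the partial sums of the $l_j$, taken in order of
decreasing $\pi(j)$. Hence the runs $\{s^\pi_k-l_k+1,\dots,s^\pi_k\}$
partition $[n]$, and $s^\pi_k+s^{\pi'}_k=n+l_k$.

\section{Determinantal degree vectors}\label{Sdet}

This section gives an exact test for determinantal vectors, followed by
bounds and explicit choices.

\begin{theorem}\label{Tdetvec}
A vector $m$ is determinantal iff $|t_q-q|\le1$ for all $q\in[n]$.
In this case $(l_k-1)d_k-l_k\le m_k\le(n-l_k+2)d_k-1$ for all $k$.
\end{theorem}

\begin{proof}
By Lemma~\ref{Lsort}, $K_{-1}=0$ iff $t_q\ge q-1$ for all $q$, and then
$K_\nu=0$ for all $\nu\le-1$. Likewise $K_2=0$ iff $t_q\le q+1$ for all
$q$, and then $K_\nu=0$ for all $\nu\ge2$. The bounds follow from
$(m_k+l_k)/d_k\ge t_{l_k}$ and $(m_k+1)/d_k\le t_{n-l_k+1}$.
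\end{proof}

These bounds imply those of \cite[Cor.~3.9]{DiEm}.

\begin{lemma}\label{Llabel}
Given $m$ and $\pi$, put $e_k=(m_k-m^\pi_k)/d_k$. Then, for all $q\in[n]$,
$$
\min_k e_k\le t_q-q\le\max_k\,(e_k+\delta_k).
$$
\end{lemma}

\begin{proof}
The thresholds are $s^\pi_k+e_k-i/d_k$ for $0\le i<l_k$. Give this
threshold the label $s^\pi_k-i$, so that each label in $[n]$ is used once.
The threshold minus its label is $e_k+i(1-1/d_k)$, which lies in
$[e_k,e_k+\delta_k]$ by (\ref{Edefect}). So the $n-q+1$ thresholds with
labels $\ge q$ are at least $q+\min e_k$, and the $q$ thresholds with
labels $\le q$ are at most $q+\max(e_k+\delta_k)$.
\end{proof}

We recover \cite[Thm.~3.1]{WeZe} and \cite[Thms.~4.1, 4.2]{DiEm}.

\begin{corollary}
A determinantal vector exists iff all $\delta_k\le2$. If
$\epsilon\in\{0,1\}$ and all $\delta_k\le1+\epsilon$, then
$m_k=m^\pi_k+(\epsilon-\delta_k)d_k$ defines one for every $\pi$.
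\end{corollary}

\begin{proof}
For the stated vectors, Lemma~\ref{Llabel} gives $|t_q-q|\le1$.
Conversely, let $m$ be determinantal. The extreme thresholds of the $k$-th
group stand at least $l_k-1$ places apart in the list. Hence
$(l_k-1)/d_k\ge(l_k-1)-2$, and $\delta_k\le2$ by (\ref{Edefect}).
\end{proof}

\section{Pure Sylvester-type formulae}\label{Ssyl}

The complex of $m$ is of {\em Sylvester type} if $K_{-1}(m)=0$,
$K_0(m)=H^0(m)\ne0$ and $K_1(m)=H^0(m-d)^{n+1}\ne0$. By
Lemma~\ref{Lsort}(a), the shape of $K_1$ forces
\begin{equation}\label{Esyl}
t_q\ge q+1\quad\mbox{for all }q\in[n].
\end{equation}
Conversely, (\ref{Esyl}) kills all higher cohomology in $K_\nu$ for
$\nu\le1$, and it makes $H^0(m)$ and $H^0(m-d)$ nonzero by
Lemma~\ref{Lindex}. So (\ref{Esyl}) characterizes Sylvester type, and we
obtain \cite[Thm.~5.4]{DiEm}.

\begin{theorem}
The complex of $m$ is of Sylvester type iff $m\ge m^\pi+d$ coordinatewise
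for some $\pi$. Among such $m$, the least value of $\dim K_0(m)$ occurs at
one of the vectors $m^\pi+d$.
\end{theorem}

\begin{proof}
If $m\ge m^\pi+d$, then (\ref{Esyl}) holds by Lemma~\ref{Llabel}. Assume
(\ref{Esyl}), and let $u_k=(m_k+l_k)/d_k$ be the largest threshold of the
$k$-th group. Choose $\pi$ so that $u_j\le u_k$ whenever
$\pi(j)\ge\pi(k)$. At least $s^\pi_k$ thresholds are $\le u_k$, so
$u_k\ge t_{s^\pi_k}\ge s^\pi_k+1$. This says $m_k\ge m^\pi_k+d_k$. Finally,
$\dim H^0(m)$ increases with each coordinate of $m\ge0$.
\end{proof}

\section{Pure B\'ezout-type formulae}\label{Sbez}

We come to the main theorem, beginning with the classification.

\begin{Definition}{\rm\cite[Def.~6.1]{DiEm}}
The complex of $m$ has {\em pure B\'ezout type} when $K_{-1}(m)=0$,
$K_0(m)=H^0(m)$ and $K_1(m)=H^n(m-(n+1)d)$.
\end{Definition}

\begin{theorem}\label{Tclass}
For $m\in\ZZ^r$ the following are equivalent:\\
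{\rm(i)} the complex of $m$ has pure B\'ezout type;\\
{\rm(ii)} $t_q=q$ for all $q\in[n]$;\\
{\rm(iii)} all defects vanish and $m=m^\pi$ for some permutation $\pi$.\\
When they hold, $\pi$ is unique, $m$ is determinantal, and
$$
\dim K_0(m)=\dim K_1(m)=N=\deg R/(n+1).
$$
\end{theorem}

\begin{proof}
By Lemma~\ref{Lsort}, the condition on $K_0$ is equivalent to $t_q\ge q$
for all $q$, and the condition on $K_1$ is equivalent to $t_q\le q$ for all
$q$. If both hold, the same lemma gives $K_\nu=0$ for all $\nu\ne0,1$.
So (i) and (ii) are equivalent, and they make $m$ determinantal.

Assume (ii). The thresholds of the $k$-th group are integers, and they form
a progression with $l_k$ terms and step $1/d_k$. Hence $l_k=1$ or $d_k=1$,
and in either case they form a run of consecutive integers. These $r$ runs
partition $[n]$. Let $\pi(k)$ be the place of the $k$-th run, counted from
the right. That run ends at $s^\pi_k$, so $(m_k+l_k)/d_k=s^\pi_k$, which
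means $m=m^\pi$. Conversely, under (iii) the thresholds of the $k$-th group
are $s^\pi_k-l_k+1,\dots,s^\pi_k$. This gives (ii) and shows that $m$
determines $\pi$.

If $l_k=1$ or $d_k=1$, then
$\binom{d_ks}{l_k}=d_k^{l_k}\binom{s}{l_k}$. Therefore
\begin{equation}\label{Ecount}
\dim H^0(m^\pi)=\prod_k\binom{d_ks^\pi_k}{l_k}
=\prod_k d_k^{l_k}\binom{s^\pi_k}{l_k}=N .
\end{equation}
Serre duality identifies $K_1(m)$ with $H^0(\rho-m)^*$, where
$\rho_k=(n+1)d_k-l_k-1$. Since
$m^\pi_k+m^{\pi'}_k-\rho_k=(l_k-1)(d_k-1)=0$, this space is
$H^0(m^{\pi'})^*$, which also has dimension $N$.
\end{proof}

Generic surjectivity of $K_1\to K_0$ need not be assumed, since the complex
is generically exact and $K_{-1}=0$.

\begin{corollary}
A vector $m$ is determinantal and of Sylvester type iff $m-d$ has pure
B\'ezout type. In particular, the two kinds of formulae exist for the same
systems.
\end{corollary}

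\begin{proof}
By (\ref{Esyl}) and Theorem~\ref{Tdetvec}, the first condition says that
$t_q=q+1$ for all $q$. Replacing $m$ by $m-d$ lowers every threshold by $1$.
\end{proof}

More generally, suppose that only two cohomology groups appear in the whole
complex. By Lemma~\ref{Lindex}, $n$ of the integers $0,\dots,n+1$ are then
thresholds. So every threshold is an integer and all defects vanish, as
in \cite[Thm.~4.5]{DiEm}.

\subsection{The determinant of the Bezoutian matrix}

Assume that all defects vanish, and fix $\pi$. Dehomogenize by setting one
variable of each group equal to $1$. List the remaining variables as
$x=(x_1,\dots,x_n)$, taking the groups in order of increasing $\pi(k)$.
The $k$-th group then occupies the positions $n-s^\pi_k+1,\dots,s^{\pi'}_k$.
With new variables $y=(y_1,\dots,y_n)$, put
$z_i=(y_1,\dots,y_i,x_{i+1},\dots,x_n)$ for $0\le i\le n$.
The {\em Bezoutian} is
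\begin{equation}\label{Ebez}
B^\pi(x,y):=\frac{\det\bigl(f_j(z_i)\bigr)_{0\le i,j\le n}}
{(x_1-y_1)\cdots(x_n-y_n)} .
\end{equation}
The divided differences
$\theta_{ij}(x,y):=(f_j(z_{i-1})-f_j(z_i))/(x_i-y_i)$ are polynomials, and
\begin{equation}\label{Etheta}
\sum_{i=1}^n(x_i-y_i)\,\theta_{ij}(x,y)=f_j(x)-f_j(y),\qquad
\theta_{ij}(x,x)=\frac{\partial f_j}{\partial x_i}(x).
\end{equation}
In (\ref{Ebez}), subtract row $i-1$ from row $i$ for $i=n,\dots,1$.
This gives
\begin{equation}\label{Erows}
B^\pi(x,y)=(-1)^n\det\left[\begin{array}{ccc}
f_0(x)&\cdots&f_n(x)\\
\theta_{10}&\cdots&\theta_{1n}\\
\vdots&&\vdots\\
\theta_{n0}&\cdots&\theta_{nn}
\end{array}\right].
\end{equation}
Hence $B^\pi$ is a polynomial over $\ZZ$ in $x$, $y$ and the coefficients
of the system, and it is linear in each $f_j$.

\begin{lemma}\label{Lsize}
The degree of $B^\pi$ is at most $m^{\pi'}_k$ in the $x$-variables of the
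$k$-th group, and at most $m^\pi_k$ in its $y$-variables.
\end{lemma}

\begin{proof}
We count rows, as in \cite[Lem.~6.12]{DiEm}. The $x$-variables of the group
occur only in the first $s^{\pi'}_k$ rows of the numerator of (\ref{Ebez}),
and its $y$-variables only in the last $s^\pi_k$ rows. In either set of
variables, each entry has degree at most $d_k$ and the denominator has
degree $l_k$.
\end{proof}

Let $v(x)$ and $w(y)$ be the row vectors of all monomials within these
bounds. Both have length $N$ by (\ref{Ecount}). So
$$
B^\pi(x,y)=v(x)\,M^\pi\,w(y)^T
$$
for a unique $N\times N$ matrix $M^\pi$, the {\em Bezoutian matrix}.
Call an affine common root of $f_1,\dots,f_n$ {\em simple} if their
Jacobian determinant is nonzero there.

\begin{lemma}\label{Leval}
Let $f_0,\dots,f_n$ have coefficients in any field $\FF$.\\
{\rm(a)} If they have a common root in $\FF^n$, then $\det M^\pi=0$.\\
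{\rm(b)} If $f_0=1$ and $f_1,\dots,f_n$ have $N$ distinct simple roots in
$\FF^n$, then $\det M^\pi\ne0$.
\end{lemma}

\begin{proof}
Put $\Theta=(\theta_{ij})_{1\le i,j\le n}$. If $\xi$ is a root of
$f_1,\dots,f_n$, expanding (\ref{Erows}) along its first row gives
\begin{equation}\label{Ekey}
B^\pi(\xi,y)=(-1)^nf_0(\xi)\det\Theta(\xi,y).
\end{equation}

(a) If also $f_0(\xi)=0$, then $B^\pi(\xi,y)$ is the zero polynomial, so
$v(\xi)M^\pi=0$. The vector $v(\xi)$ is nonzero, because one of its entries
is $1$.

(b) Let $\xi,\eta$ range over the $N$ roots. If $\xi\ne\eta$, then
(\ref{Etheta}) puts the nonzero vector $\xi-\eta$ in the left kernel of
$\Theta(\xi,\eta)$. If $\xi=\eta$, then $\Theta(\xi,\eta)$ is the Jacobian
matrix, which is invertible. By (\ref{Ekey}), the $N\times N$ matrix
$(B^\pi(\xi,\eta))$ is therefore diagonal and invertible. It equals
$VM^\pi W^T$, where the square matrices $V$ and $W$ have rows $v(\xi)$ and
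$w(\eta)$. So $M^\pi$ is invertible.
\end{proof}

\begin{lemma}\label{Lwitness}
Over every infinite field $\FF$ there are $f_1,\dots,f_n$ of multidegree
$d$ with $N$ distinct simple roots in $\FF^n$.
\end{lemma}

\begin{proof}
Regard the $l_k$ affine variables of the $k$-th group as the lower
coefficients of a monic polynomial $Q_k(T)$ of degree $l_k$. For $c\in\FF$,
the value $Q_k(c)$ is an affine linear form in these variables. For each
$k$, choose pairwise disjoint sets $C_{1k},\dots,C_{nk}\subset\FF$ of $d_k$
elements each, and put
$$
f_j=\prod_{k=1}^r\ \prod_{c\in C_{jk}}Q_k(c),\qquad j\in[n].
$$
Select one factor $Q_{\kappa(j)}(c_j)$ from each $f_j$, using the $k$-th
group exactly $l_k$ times. There are $N$ selections. Each defines a point
of $\FF^n$ by $Q_k(T)=\prod_{\kappa(j)=k}(T-c_j)$. By disjointness, the
selected factors are exactly those that vanish at this point. So we have
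$N$ distinct roots. At each of them, the gradient of $f_j$ is a nonzero
multiple of the gradient of its selected factor. After reordering, the
gradients of the selected factors form a block diagonal matrix. Its $k$-th
block is the Vandermonde matrix of the $l_k$ distinct elements $c_j$ with
$\kappa(j)=k$. Hence the roots are simple.
\end{proof}

\begin{theorem}\label{Tdet}
If all defects vanish, then for every $\pi$ the Bezoutian matrix is square
of size $N=\deg R/(n+1)$, and $\det M^\pi=\pm R$.
\end{theorem}

\begin{proof}
Let $D=\det M^\pi$. It is an integer polynomial, homogeneous of degree $N$
in the coefficients of each $f_j$. Suppose that a system $f$ has a root in
$X$. For $g$ in a dense open subset of $\prod_k{\rm GL}_{l_k+1}$, the system
$f\circ g$ has an affine root, so $D(f\circ g)=0$ by Lemma~\ref{Leval}(a).
By density this holds for all $g$, and $D(f)=0$. Thus $R$ divides $D$ by
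the Nullstellensatz. The degrees agree, so $D=\lambda R$ for a constant
$\lambda$, which is an integer because $R$ has coprime coefficients.

For any prime $p$, apply Lemmas~\ref{Lwitness} and~\ref{Leval}(b) over an
infinite field of characteristic $p$. They show that $D$ is nonzero modulo
$p$. So no prime divides $\lambda$, and $\lambda=\pm1$.
\end{proof}

In particular, for generic $f$ no row or column of $M^\pi$ is zero, so the
bounds of Lemma~\ref{Lsize} are attained. Moreover, $M^\pi$ defines a map
from $K_1(m^\pi)=H^0(m^{\pi'})^*$ to $K_0(m^\pi)=H^0(m^\pi)$ which is
polynomial in $f$ and is bijective iff $R\ne0$. This is the explicit
differential proposed in \cite{DiEm}.

\section{Two examples}\label{Sex}

\subsection{Three bilinear forms}

Let $l=d=(1,1)$. The thresholds are $m_1+1$ and $m_2+1$. By
Theorem~\ref{Tdetvec}, $m$ is determinantal iff they lie in $\{0,1,2,3\}$
and are neither both $0$ nor both $3$. This gives the $14$ formulae of
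\cite[Sec.~7.1]{DiEm}. The thresholds $\{1,2\}$ give the B\'ezout vectors
$(1,0)$ and $(0,1)$, and the thresholds $\{2,3\}$ give the Sylvester
vectors $(2,1)$ and $(1,2)$.

With $C_{1k}=\{0\}$ and $C_{2k}=\{1\}$, Lemma~\ref{Lwitness} produces
$f_1=x_1x_2$ and $f_2=(x_1+1)(x_2+1)$, with roots $(0,-1)$ and $(-1,0)$.
For $f_0=1$ and $\pi$ the identity, $B^\pi=x_2-y_1$. Its values on pairs of
roots form the matrix ${\rm diag}(-1,1)$.

\subsection{A system with a nonzero defect}

Let $l=(2,1,1)$ and $d=(2,2,2)$. The doubled thresholds are $a,a+1,b,c$,
where $(a,b,c)=m+(1,1,1)$. They are never all even, so there is no pure
B\'ezout formula. The vector $m$ is determinantal iff, once sorted, they
lie in $[0,4]$, $[2,6]$, $[4,8]$, $[6,10]$ respectively. This forces
$1\le a\le8$.

For $a=1,2$ we need $b,c\in[4,10]$, neither both $\le5$ nor both $\ge9$,
which leaves $49-4-4=41$ pairs. For $a=3,4$ we need $b,c\in[0,10]$ with the
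same two exclusions, which leaves $121-36-4=81$ pairs. Reflection about $5$
exchanges $a$ with $9-a$. So there are $4\cdot41+4\cdot81=488$
determinantal vectors, the number found by computer in
\cite[Sec.~8]{DiEm}.

\section{Further work}

Theorem~\ref{Tdetvec} describes all determinantal vectors, but it does not
say which of them gives the smallest matrix when some defect is positive.
That question is raised in \cite{DiEm}, and \cite{EmMa} offers a
conjecture. It would also be interesting to know whether evaluation at the
roots of Lemma~\ref{Lwitness} gives an equally direct proof for the hybrid
matrices of \cite{EmMa}.

\end{document}
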